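\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ber}{Ber}

\title{Prophet Inequalities under General Privacy Notions:\\ Matroids Reduce to a Single Item}
\author{Claude}
\date{Autonomous unpublished manuscript}

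\begin{document}
\maketitle

\begin{abstract}
Platforms that allocate jobs, advertising slots or network capacity must commit to decisions online, often on the basis of values that participants prefer to hide. A platform that collects only locally privatized reports has two handicaps: it cannot see the future, and it is not trusted with the data. We characterize the exact worst-case cost of both handicaps together, under arbitrary matroid constraints and for a general class of privacy notions. The benchmark is a \emph{central prophet}, who sees all true values in advance and only has to keep the selected set private. One locally privatized bit per agent always recovers at least half of this benchmark. The tight ratio is $(1+e^{-\eps})/2$ under $\eps$-differential privacy, $1/2$ under $(\eps,\delta)$-differential privacy for every $\delta>0$, $\lambda/(\lambda+1)$ under R\'enyi differential privacy of order $\lambda$ with a small budget, and $1-\Theta(\sqrt\rho)$ under $\rho$-zCDP.

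These results follow from a reduction that also applies without privacy. For \emph{every} family of priors that is closed under scaling and contains the constants, the worst-case ex-ante prophet ratio over all matroids equals the ratio for a single item. The matroid prophet inequality of Kleinberg and Weinberg is the case of unrestricted priors and no privacy. The reduction fails for every minor-closed class of constraints that contains a non-matroid.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many markets fill several positions from one stream of arrivals. Agents with independent values $X_1,\dots,X_n$ appear one at a time, each must be accepted or turned away on the spot, and the accepted set must satisfy a feasibility constraint. Prophet inequalities measure how much such a decision maker, the \emph{gambler}, loses to a \emph{prophet} who knows all the values from the start.

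Matroids describe many of the constraints that occur in practice. A firm can hire a group of applicants only if they can be assigned to distinct roles for which they qualify. An advertiser has nested caps on impressions per page, per site and per campaign. A network operator buys links but has no use for a cycle. In each case the values are sensitive, since they encode test results, browsing histories or commercial terms.

Differential privacy (DP) limits what can be learned about any one value \citep{DMNS06}. A designer who adopts it has two choices to make. The first is the \emph{privacy notion}, such as pure, approximate, R\'enyi or concentrated DP. The second is the \emph{trust model}. In the local model, agents randomize their values before sending them. In the central model, the platform holds the raw data and protects only its output. In some learning problems the two models are exponentially far apart \citep{KLNRS11}.

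\citet{AMRP26} introduced prophet inequalities under local DP. They consider a single item and pure $\eps$-DP, and show that the gambler earns a tight fraction $(1+e^{-\eps})/2$ of the value of a prophet who is also confined to local reports. They leave other privacy notions and other trust models open. Selecting more than one agent raises a further difficulty. Privacy improves on the classical ratio $1/2$ because it restricts the information structures that can occur. The known matroid prophet inequalities for non-identical priors are calibrated to $1/2$, and do not benefit from such a restriction. We therefore ask:

\begin{center}
\emph{How much are foresight and trust worth together, under a given privacy notion?\\
When information or priors are restricted, are matroids harder than a single item?}
\end{center}

\paragraph{Contributions} We answer both questions.

\medskip\noindent
1. \textbf{A lossless reduction from matroids to a single item.} Fix a privacy notion, possibly the trivial one, and a family of priors that is closed under scaling and contains the constants. We define a number $\gamma\in[0,1]$ from the single-item dynamic program alone. We prove that the worst-case ratio against the ex-ante benchmark is exactly $1/(1+\gamma)$, both for a single item and over all matroids (Theorem~\ref{thm:main}). The policy asks each agent for one bit and does not need to know the arrival order. To our knowledge, the reduction is new even without privacy. For example, it gives a guarantee of $2/3$ on every matroid for non-identical priors with monotone hazard rate (Corollary~\ref{cor:excess}).

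\medskip\noindent
2. \textbf{Competitive ratios against a trusted prophet.} With unrestricted priors, $1/(1+\gamma)$ is also the exact ratio between the locally private gambler and the centrally private prophet (Theorem~\ref{thm:central}). Foresight and trust together are thus worth at most a factor of two, under every notion and on every matroid. We evaluate the ratio for pure, approximate and R\'enyi DP, the last for small budgets, and determine its order for zCDP (Theorem~\ref{thm:explicit}). The notions behave very differently. As the budget vanishes, the ratio tends to $1$ under pure DP and zCDP, but stays at $\lambda/(\lambda+1)$ under R\'enyi DP and at $1/2$ under approximate DP.

\medskip\noindent
3. \textbf{Simpler policies and the limits of the reduction.} Under pure DP, the optimal ratio is attained on every matroid with channels that are fixed before the first arrival (Proposition~\ref{prop:static}). The matroid assumption cannot be relaxed: every minor-closed class of constraints that contains a non-matroid has a strictly worse ratio (Proposition~\ref{prop:converse}).

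\medskip
The reduction rests on two observations. First, scale invariance makes the worst-case single-item value a \emph{concave} function of the total surplus of the remaining agents. Second, consider a matroid on which this surplus is spread evenly. Contracting an element does not lower the surplus of any remaining unit of rank. Deleting an element lowers the total, and by concavity the worst case is that one unit of rank bears the whole loss. Each step is therefore no worse than a step of the single-item problem.

\begin{table}[t]
\centering\small
\caption{\textbf{Worst-case competitive ratios.} The gambler is online and locally private. Priors are unrestricted unless stated otherwise. The first two rows are earlier results.}
\medskip
\begin{tabular}{lllcl}
\toprule
\textbf{Setting} & \textbf{Constraint} & \textbf{Benchmark} & \textbf{Tight ratio} & \textbf{Reference}\\
\midrule
No privacy & matroid & ex-ante & $1/2$ & \citet{LS18}\\
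$\eps$-DP & one item & local prophet & $(1+e^{-\eps})/2$ & \citet{AMRP26}\\
\midrule
Any notion, any family & matroid & ex-ante & $1/(1+\gamma)$ & Theorem~\ref{thm:main}\\
Any notion & matroid & central prophet & $1/(1+\gamma)$ & Theorem~\ref{thm:central}\\
$\eps$-DP & matroid & central prophet & $(1+e^{-\eps})/2$ & Theorem~\ref{thm:explicit}\\
$(\eps,\delta)$-DP, $\delta>0$ & matroid & central prophet & $1/2$ & Theorem~\ref{thm:explicit}\\
$(\lambda,\eps)$-RDP, $\eps\le 1/(2\lambda^2)$ & matroid & central prophet & $\lambda/(\lambda+1)$ & Theorem~\ref{thm:explicit}\\
$\rho$-zCDP, $\rho\le1$ & matroid & central prophet & $1-\Theta(\sqrt\rho)$ & Theorem~\ref{thm:explicit}\\
\bottomrule
\end{tabular}
\end{table}

\section{Related Work}

The single-item ratio $1/2$ goes back to \citet{KS77} and \citet{SC84}, and \citet{HK92} survey sharper inequalities for restricted classes of random variables. \citet{KW12} extended the ratio $1/2$ to matroids. \citet{LS18} obtained it against the ex-ante relaxation, a benchmark that comes from Bayesian mechanism design \citep{CHMS10,Alaei14}. Recently, \citet{ABHHMS26} showed that matroids match rank one in the secretary and single-sample models, and \citet{EH26} obtained $0.6767$ against the prophet for identically distributed values on any matroid. Each of these results concerns one model and one constant. Theorem~\ref{thm:main} transfers the single-item ex-ante constant of an arbitrary scale-invariant family, without requiring its value to be known.

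Our policy uses the principal partition of a matroid \citep{Fuj80}. \citet{Soto13} brought this tool to online selection, and \citet{SSZ23} used the resulting density profile as a proxy for the offline optimum. Closest to our work, \citet{KP26} and \citet{ABHM26} reprove the ratio $1/2$ with static prices, by splitting the matroid into minors on which surplus and price balance; see also \citet{MNV26}. Our initial prices (Lemma~\ref{lem:prices}) are their construction with a different balancing constant, and Proposition~\ref{prop:static} refines their analysis. The new ingredients are the concave profile of Section~\ref{sec:profile}, the repeated splitting that tracks it online, and the matching instances.

On the privacy side, we describe a notion by its hypothesis-testing region, following \citet{WZ10}, \citet{KOV15} and \citet{DRS22}. Stopping with a fixed noisy channel was studied by \citet{AGS98}. \citet{AMRP26} optimize the channel under pure DP, and our Propositions~\ref{prop:onestep} and~\ref{prop:dp} are direct extensions of their characterization to other notions. Private allocation has also been studied under joint DP, where an agent's own allocation need not hide her value \citep{HHRRW14,YZMR26}. In our model the entire selected set is protected.

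\section{Model}\label{sec:model}

We describe privacy notions in Section~\ref{sec:notions} and recall matroid terminology in Section~\ref{sec:matroids}. Section~\ref{sec:problem} defines the selection problem and its benchmarks.

\paragraph{Notations} We write $[n]=\{1,\dots,n\}$, $t^+=\max(t,0)$ and $x(S)=\sum_{i\in S}x_i$. All values are nonnegative and have finite mean. We identify a random variable with its law when this causes no confusion. For $\eps\ge 0$ we put $p=e^\eps/(1+e^\eps)$.

\subsection{Privacy Notions and Trust Models}\label{sec:notions}

\begin{definition}
A \emph{privacy notion} is a relation $\approx$ between probability distributions on a common measurable space, with the following properties.
\begin{enumerate}
\item[(P1)] It is reflexive and symmetric.
\item[(P2)] It is preserved by post-processing: if $P\approx P'$, then $KP\approx KP'$ for every Markov kernel $K$.
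\item[(P3)] The region $\Gamma=\{(\alpha,\beta)\in[0,1]^2:\Ber(\alpha)\approx\Ber(\beta)\}$ is closed and convex.
\end{enumerate}
\end{definition}

The region $\Gamma$ contains the diagonal and is invariant under swapping the coordinates. The usual notions are obtained by imposing one of the following conditions on both $(P,P')$ and $(P',P)$, where $D_\lambda$ is the R\'enyi divergence:
\begin{itemize}
\item $(\eps,\delta)$-DP: $P(S)\le e^\eps P'(S)+\delta$ for all events $S$. The case $\delta=0$ is pure $\eps$-DP.
\item $(\lambda,\eps)$-RDP, for $\lambda>1$ \citep{Mir17}: $D_\lambda(P\|P')\le\eps$.
\item $\rho$-zCDP \citep{BS16}: $D_\lambda(P\|P')\le\lambda\rho$ for all $\lambda>1$.
\end{itemize}
For the last two, (P2) is the data-processing inequality, and (P3) holds because $e^{(\lambda-1)D_\lambda}$ is jointly convex and lower semicontinuous. The definition also covers $f$-DP for a symmetric trade-off function \citep{DRS22}. The relation that holds for all pairs models the absence of privacy.

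A channel $Q$ is \emph{locally private} if $Q(\cdot\mid x)\approx Q(\cdot\mid x')$ for all $x,x'\in\RR_+$. A randomized map on $\RR_+^n$ is \emph{centrally private} if its output distributions are related by $\approx$ whenever the inputs differ in one coordinate.

A \emph{rule} is a measurable function $\varphi:\RR_+\to[0,1]$ with $(\varphi(x),\varphi(x'))\in\Gamma$ for all $x,x'$. Equivalently, reporting one bit with law $\Ber(\varphi(x))$ is locally private.

\subsection{Matroids}\label{sec:matroids}

For a matroid $N$ on $E$, we denote the rank function by $\rk_N$ and the closure by $\cl_N$. We write $N|S$, $N\setminus i$ and $N/S$ for restriction, deletion and contraction, so that $\rk_{N/S}(T)=\rk_N(S\cup T)-\rk_N(S)$. We use three standard facts \citep{Sch03}. The union of an independent set of $N|S$ and an independent set of $N/S$ is independent in $N$. Contracting a flat leaves no loops. The convex hull of the independent sets is
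\[
P(N)=\{z\in\RR_+^E: z(S)\le\rk_N(S)\text{ for all }S\subseteq E\}.
\]

\subsection{Online Selection under Privacy}\label{sec:problem}

An \emph{instance} $I$ consists of a matroid $M$ on $[n]$ and independent values $X_1,\dots,X_n$ with known laws and means $\mu_i$. It is a \emph{single-item} instance if the independent sets are those of size at most one.

When agent $i$ arrives, the gambler chooses a locally private channel, possibly depending on earlier reports. She sees its output on $X_i$, and then accepts or rejects $i$ for good. The accepted set must be independent in $M$, and her reward is the sum of its true values. Let $\Wc(I)$ be her optimal expected reward when she knows that the order is $1,\dots,n$. Our hardness results hold in this setting. Our policies work in a harder one, with an \emph{adaptive order}: an adversary picks the next agent after seeing everything that has happened so far, but not the values or reports of the agents still to come.

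The value $\Pc(I)$ of the \emph{central prophet} is the supremum of $\EE[\sum_{i\in S}X_i]$ over centrally private maps from $(X_1,\dots,X_n)$ to independent sets $S$. This prophet is at least as strong as any offline or online protocol whose output is centrally private, including the local prophet of \citet{AMRP26} and protocols in the shuffle model. The \emph{ex-ante benchmark} is
\[
\Ac(I)=\sup\Big\{\sum_{i=1}^n\EE[X_i\varphi_i(X_i)]:\ \varphi_1,\dots,\varphi_n\text{ rules},\ \big(\EE[\varphi_i(X_i)]\big)_{i\in[n]}\in P(M)\Big\}.
\]
Without privacy, these are the classical prophet value and the classical ex-ante relaxation. In all ratios we ignore instances whose benchmark is zero.

\begin{lemma}\label{lem:benchmarks}
For every privacy notion and every instance, $\Pc(I)\le\Ac(I)$.
\end{lemma}

\begin{proof}
Take a centrally private map $S$ and let $\varphi_i(x)=\PP(i\in S(x,X_{-i}))$. For each fixed value of $X_{-i}$, the probabilities of selecting $i$ on inputs $x$ and $x'$ form a point of $\Gamma$, by (P2). Averaging over $X_{-i}$ and using (P3) shows that $\varphi_i$ is a rule. By independence, $\EE[\varphi_i(X_i)]=\PP(i\in S)$ and $\EE[X_i\varphi_i(X_i)]=\EE[X_i\ind{i\in S}]$. The marginals of a random independent set lie in $P(M)$.
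\end{proof}

Finally, a \emph{family} $\Dc$ is a set of laws that contains all point masses and contains $sX$ whenever it contains $X$ and $s>0$. Examples are the set of all laws, the laws with monotone hazard rate, and the rescalings of finitely many given laws together with the point masses.

\section{Backward Dynamic Programming under a General Privacy Notion}\label{sec:single}

This section concerns a single item. We solve one step of the problem, write down the recursion, and extract the constant $\gamma$ and the function $\psi$ that will drive the matroid policy.

\subsection{Solving the One-Step Problem}

The \emph{surplus} of a value $X$ at price $w\ge0$ is
\[
G_X(w)=\sup_{\varphi\text{ rule}}\EE[(X-w)\varphi(X)].
\]
We abbreviate $G_{X_i}$ to $G_i$. For $a,b\ge0$, let $H(a,b)=\max_{(\alpha,\beta)\in\Gamma}(\beta a-\alpha b)$. By the symmetry of $\Gamma$, some maximizer has $\alpha\le\beta$.

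\begin{proposition}\label{prop:onestep}
Let $a=\EE[(X-w)^+]$ and $b=\EE[(w-X)^+]$. Then $G_X(w)=H(a,b)$. For any maximizer $(\alpha,\beta)$, the supremum is attained by the threshold rule
\[
\varphi(x)=\beta\,\ind{x>w}+\alpha\,\ind{x\le w}.
\]
\end{proposition}

\begin{proof}
For any rule $\varphi$, the point $(\inf\varphi,\sup\varphi)$ lies in $\Gamma$ because $\Gamma$ is closed. Hence $\EE[(X-w)\varphi(X)]\le a\sup\varphi-b\inf\varphi\le H(a,b)$. The displayed function is a rule and attains this value.
\end{proof}

Let $\mu=\EE[X]$. The function $G_X$ is a supremum of affine functions with slopes in $[-1,0]$. It is therefore convex, nonincreasing and $1$-Lipschitz, and $w+G_X(w)$ is nondecreasing in $w$. We also have
\begin{equation}\label{eq:basic}
(\mu-w)^+\le G_X(w)\le\EE[(X-w)^+],\qquad G_{sX}(w)=s\,G_X(w/s)\quad(s>0).
\end{equation}
Since $a-b=\mu-w$, Proposition~\ref{prop:onestep} can be rewritten as
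\begin{equation}\label{eq:lowertail}
G_X(w)=\max_{(\alpha,\beta)\in\Gamma,\ \alpha\le\beta}\big\{\beta(\mu-w)+(\beta-\alpha)\,\EE[(w-X)^+]\big\}.
\end{equation}

\subsection{The Single-Item Recursion}

For a finite sequence $c=(X_1,\dots,X_n)$, define
\[
W_{n+1}=0,\qquad W_i=W_{i+1}+G_i(W_{i+1}),\qquad W(c)=W_1,\qquad U(c)=\sum_{i=1}^nG_i(1).
\]
Both $W$ and $U$ vanish on the empty sequence. We write $sc$ for the sequence scaled by $s$. By \eqref{eq:basic}, $W(sc)=sW(c)$ and $\mu_i\le W_i\le W(c)$.

\begin{proposition}\label{prop:dp}
The single-item instance with values $c$ has $\Wc=W(c)$.
\end{proposition}

\begin{proof}
We use backward induction. Condition on a history in which nobody has been accepted before $i$. By (P2), the probability of accepting $i$, as a function of $X_i$, is a rule $\varphi$. Later values are independent of everything seen so far, so rejecting is worth at most $W_{i+1}$. The expected reward is thus at most $W_{i+1}+\EE[(X_i-W_{i+1})\varphi(X_i)]\le W_i$. Proposition~\ref{prop:onestep} gives a policy that attains this bound.
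\end{proof}

Fix a privacy notion and a family $\Dc$. The central quantity of this paper is the largest total surplus that a sequence can offer at a price equal to its own value:
\begin{equation}\label{eq:gamma}
\gamma=\sup\{U(c):\ c\text{ a finite sequence from }\Dc,\ W(c)\le1\}.
\end{equation}
If $W(c)\le1$, then $G_i(1)\le G_i(W_{i+1})=W_i-W_{i+1}$. Summing over $i$ shows that $0\le\gamma\le1$.

\subsection{A Concave Profile}\label{sec:profile}

The \emph{profile} of the family records the least value that is compatible with a given total surplus. For $d\ge0$, let
\[
\psi(d)=\min\big(1,\ \inf\{W(c):\ c\text{ a finite sequence from }\Dc,\ U(c)\ge d\}\big).
\]
For unrestricted priors without privacy, $\psi(d)=\min(d,1)$. In general there is no closed form, but the following properties are all that we need.

\begin{lemma}\label{lem:profile}
Suppose $\gamma>0$. Then $\psi$ is nondecreasing and concave, $\psi(0)=0$ and $\psi(\gamma)=1$. Moreover, for all $X\in\Dc$ and $d\ge0$,
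\begin{equation}\label{eq:step}
\psi\big(d+G_X(1)\big)\le\psi(d)+G_X\big(\psi(d)\big).
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity is immediate, and the empty sequence gives $\psi(0)=0$.

Let $c$ be a sequence in which some mean is positive. For $s\ge0$, put
\[
u_c(s)=U(sc)=\sum_i\sup_{\varphi\text{ rule}}\big(s\,\EE[X_i\varphi(X_i)]-\EE[\varphi(X_i)]\big).
\]
This function is convex, nondecreasing and unbounded, with $u_c(0)=0$. In particular, it is strictly increasing wherever it is positive. Let $s_c(d)=\max\{s:u_c(s)\le d\}$. The set $\{(d,s):u_c(s)\le d\}$ is convex, so $s_c$ is concave. For $d>0$, we have $U(sc)\ge d$ if and only if $s\ge s_c(d)$. Since $\Dc$ is closed under scaling,
\[
\psi(d)=\min\Big(1,\ \inf_c\,W(c)\,s_c(d)\Big)\qquad(d>0).
\]
This is an infimum of concave functions, so $\psi$ is concave on $(0,\infty)$. It remains concave on $[0,\infty)$ because $\psi\ge0=\psi(0)$.

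Suppose that some $c$ has $U(c)\ge\gamma$ and $W(c)<1$. Scaling $c$ by $1/W(c)$ strictly increases $U$, which contradicts \eqref{eq:gamma}. Hence $\psi(\gamma)=1$.

Inequality \eqref{eq:step} is trivial if $\psi(d)=1$. Otherwise, take $\eta>0$ and a sequence $c$ with $U(c)\ge d$ and $\psi(d)\le W(c)\le\psi(d)+\eta$. Put $X$ in front of $c$. The new sequence has total surplus at least $d+G_X(1)$, and its value is $W(c)+G_X(W(c))\le\psi(d)+\eta+G_X(\psi(d))$. Let $\eta\to0$.
\end{proof}

\section{Competitive Ratio Against the Ex-Ante Benchmark}\label{sec:exante}

We can now state the reduction.

\begin{theorem}\label{thm:main}
Fix a privacy notion and a family $\Dc$, and let $\gamma$ be as in \eqref{eq:gamma}. Over instances whose priors belong to $\Dc$,
\[
\inf_{I\text{ matroid}}\frac{\Wc(I)}{\Ac(I)}=\inf_{I\text{ single-item}}\frac{\Wc(I)}{\Ac(I)}=\frac1{1+\gamma}.
\]
The ratio is guaranteed under an adaptive order, by a policy that asks each agent for at most one bit.
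\end{theorem}

Sections~\ref{sec:blocks} and~\ref{sec:policy} establish the guarantee (Proposition~\ref{prop:lower}). Section~\ref{sec:tight} gives the matching single-item instances (Proposition~\ref{prop:upper}). Together, these two propositions prove the theorem.

\subsection{Blocks and Their Potential}\label{sec:blocks}

In this subsection $\gamma>0$. A \emph{block} of \emph{density} $D$ is a loopless matroid $N$ of rank $r\ge1$ on a set $E$, with masses $x\in\RR_+^E$ such that
\begin{equation}\label{eq:block}
x(E)=Dr\qquad\text{and}\qquad x(S)\le D\rk_N(S)\quad\text{for all }S\subseteq E.
\end{equation}

Any matroid $N$ with masses can be \emph{split} into blocks. First discard the loops. Among the nonempty sets that maximize $x(S)/\rk(S)$, choose one that is maximal under inclusion. Output the block $N|S$ and repeat on $N/S$. The set $S$ is a flat, since adding an element of its closure does not lower the ratio. Hence no further loops appear.

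The ranks of the blocks add up to the rank of $N$, and any union of independent sets of the blocks is independent in $N$. The densities are nonincreasing. Indeed, if the first block $S$ has density $D$, then $x(T)=x(S\cup T)-x(S)\le D\rk_{N/S}(T)$ for every $T$ disjoint from $S$. If the blocks have ranks $r_\ell$ and densities $D_\ell$, we define
\[
\Phi(N)=\sum_\ell r_\ell\,\psi(D_\ell).
\]
The next lemma says that one decision affects a block no more than it would affect a single item.

\begin{lemma}\label{lem:block}
Let $N$ be a block of rank $r$ and density $D$, and let $i\in E$. Then $x_i\le D$ and
\[
\Phi(N/i)\ge(r-1)\,\psi(D),\qquad\Phi(N\setminus i)\ge(r-1)\,\psi(D)+\psi(D-x_i).
\]
\end{lemma}

\begin{proof}
The bound $x_i\le D$ is \eqref{eq:block} for $S=\{i\}$.

Consider the contraction. There is nothing to prove if $r=1$. Otherwise, the last block of $N/i$ has ground set $E\setminus F$ and rank $r-\rk_N(F)$, for some $F\ni i$. By \eqref{eq:block}, its mass is at least $D(r-\rk_N(F))$. So its density, which is the smallest one, is at least $D$. The ranks add up to $r-1$ and $\psi$ is nondecreasing, which gives the first inequality.

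Consider the deletion. The matroid $N\setminus i$ has no loops, and by \eqref{eq:block} its largest density is at most $D$. List each density as many times as the rank of its block, and append a zero if $N\setminus i$ has rank $r-1$. This gives numbers $d_1,\dots,d_r\in[0,D]$ with
\[
\Phi(N\setminus i)=\sum_{j=1}^r\psi(d_j)\qquad\text{and}\qquad\sum_{j=1}^r(D-d_j)=x_i.
\]
The function $y\mapsto\psi(D)-\psi(D-y)$ is convex on $[0,D]$ and vanishes at $0$, so it is superadditive. Therefore $\sum_j(\psi(D)-\psi(d_j))\le\psi(D)-\psi(D-x_i)$, which is the second inequality.
\end{proof}

\subsection{The Policy}\label{sec:policy}

Loops and agents of mean zero contribute nothing, so we delete them. Different parts of the matroid may have very different scales, and the policy starts by giving each part its own price.

\begin{lemma}\label{lem:prices}
Suppose $\gamma>0$. There are a partition $E_1,\dots,E_m$ of the agents and prices $\kappa_1\ge\dots\ge\kappa_m>0$ with the following property. Let $F_\ell=E_1\cup\dots\cup E_\ell$ and $F_0=\emptyset$. Then $N_\ell=(M/F_{\ell-1})|E_\ell$, with masses $x_i=G_i(\kappa_\ell)/\kappa_\ell$, is a block of density $\gamma$. Moreover, if $r_\ell$ is its rank,
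\[
\Ac(I)\le(1+\gamma)\sum_{\ell=1}^m\kappa_\ell r_\ell.
\]
\end{lemma}

\begin{proof}[Proof sketch (full proof in Appendix~\ref{app:prices})]
As in \citet{KP26} and \citet{ABHM26}, lower a common price until some set becomes tight, contract that set, and continue. An ex-ante solution then collects at most $\sum_\ell\kappa_\ell r_\ell$ in prices, and at most $\gamma$ times this amount in surplus.
\end{proof}

The policy maintains a list of blocks, each with a price. It starts from the blocks of Lemma~\ref{lem:prices}, and the masses never change. When agent $i$ arrives, it proceeds as follows.
\begin{enumerate}
\item If $i$ belongs to no block, reject $i$.
\item Otherwise, let its block $N$ have density $D$ and price $\kappa$. Set the threshold
\[
T=\kappa\,\psi(D-x_i),
\]
and ask for one bit $Z_i$, generated by a rule that attains $G_i(T)$.
\item If $Z_i=1$, accept $i$ and replace $N$ by the blocks of $N/i$. If $Z_i=0$, reject $i$ and replace $N$ by the blocks of $N\setminus i$. The new blocks inherit the price $\kappa$.
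\end{enumerate}

\begin{proposition}\label{prop:lower}
For every instance with priors in $\Dc$, there is a policy that asks each agent for at most one bit and earns at least $\Ac(I)/(1+\gamma)$ in expectation under any adaptive order.
\end{proposition}

\begin{proof}
Suppose first that $\gamma=0$. The one-term sequence $(X_i/\mu_i)$ has value $1$, so $G_i(\mu_i)=0$. Hence $\EE[X_i\varphi(X_i)]\le\mu_i\EE[\varphi(X_i)]$ for every rule. It follows that $\Ac(I)$ is at most the largest total mean of an independent set, and the gambler accepts that set.

Now let $\gamma>0$ and run the policy above. At all times, the accepted set together with any choice of independent sets of the current blocks is independent in $M$. This holds at the start and is preserved by Step 3. So the policy is feasible.

Define the potential as the sum of $\kappa\,r\,\psi(D)$ over the current blocks. It starts at $\sum_\ell\kappa_\ell r_\ell$, because $\psi(\gamma)=1$, and it ends at $0$. Condition on the history and on the arrival of an agent $i$ who belongs to a block. The value $X_i$ still has its prior law. By Lemma~\ref{lem:block}, the potential changes by at least $(1-Z_i)T-\kappa\psi(D)$. Writing $\varphi$ for the rule used and $w=\psi(D-x_i)$, we get
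\begin{align*}
\EE[\text{reward}+\text{change in potential}]&\ge\EE[(X_i-T)\varphi(X_i)]+T-\kappa\psi(D)\\
&=\kappa\big(G_{X_i/\kappa}(w)+w-\psi(D)\big).
\end{align*}
We have $X_i/\kappa\in\Dc$ and $x_i=G_{X_i/\kappa}(1)$. So the last expression is nonnegative, by \eqref{eq:step} with $d=D-x_i$. Summing over arrivals, the expected reward is at least $\sum_\ell\kappa_\ell r_\ell$. Lemma~\ref{lem:prices} concludes the proof.
\end{proof}

\subsection{A Matching Single-Item Instance}\label{sec:tight}

A sequence that nearly attains $\gamma$ is useful to the benchmark only if its surplus can be collected with one unit of supply. The next lemma shows that this can always be arranged.

\begin{lemma}\label{lem:light}
For every $\eta\in(0,1)$, there is a sequence $c=(X_1,\dots,X_n)$ from $\Dc$ with $W(c)\le1$ and $U(c)\ge\gamma-2\eta$, such that any rules $\varphi_i$ attaining $G_i(1)$ satisfy
\begin{equation}\label{eq:light}
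U(c)+\sum_i\EE[\varphi_i(X_i)]=\sum_i\EE[X_i\varphi_i(X_i)]\le1.
\end{equation}
\end{lemma}

\begin{proof}[Proof sketch (full proof in Appendix~\ref{app:light})]
Trim a nearly optimal sequence until its value is at most $1-\eta$, which costs at most $\eta$ in surplus. Scaling it back up gains surplus at rate $\sum_i\EE[X_i\varphi_i(X_i)]$. If this rate exceeded $1$, we would exceed $\gamma$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $\eta\in(0,1)$, some single-item instance with priors in $\Dc$ has $\Wc=1$ and $\Ac\ge1+\gamma-2\eta$.
\end{proposition}

\begin{proof}
Put the constant $1$ in front of the sequence $c$ of Lemma~\ref{lem:light}. Then $\Wc=W(c)+(1-W(c))=1$. Let $q=\sum_i\EE[\varphi_i(X_i)]$, which is at most $1$ by \eqref{eq:light}. Use the rules $\varphi_i$ for $c$ and the constant rule $1-q$ for the first agent. This ex-ante solution is feasible and has value $(1-q)+U(c)+q=1+U(c)$.
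\end{proof}

\subsection{An Application Without Privacy}

Inequality \eqref{eq:light} is also a convenient way to bound $\gamma$ from above. For lower bounds we use the following lemma, proved in Appendix~\ref{app:tail}.

\begin{lemma}\label{lem:tail}
Let $g$ be a pointwise limit of surplus functions of members of $\Dc$. If $g(w)\sim Cw^{1-k}$ as $w\to\infty$, with $C>0$ and $k\ge1$, then $\gamma\ge1/k$.
\end{lemma}

\begin{corollary}\label{cor:excess}
Let $K>0$, and let $\Dc$ consist of the laws with $\EE[(X-t)^+]\le Kt\,\PP(X>t)$ for all $t\ge\EE[X]$. Without privacy, the worst-case ex-ante ratio over all matroids is exactly $(1+K)/(1+2K)$. In particular, if all priors have monotone hazard rate, the gambler earns at least $2/3$ of the prophet's value on every matroid.
\end{corollary}

\begin{proof}
Take the sequence of Lemma~\ref{lem:light} with $\varphi_i(x)=\ind{x>1}$. Since $\mu_i\le1$, we have $G_i(1)\le K\EE[\varphi_i(X_i)]$. Then \eqref{eq:light} gives $U(c)\le K/(1+K)$, so $\gamma\le K/(1+K)$. The Pareto law with $\PP(X>t)=t^{-k}$ for $t\ge1$ and $k=1+1/K$ belongs to $\Dc$, and has $G_X(w)=Kw^{1-k}$ for $w\ge1$. Lemma~\ref{lem:tail} gives $\gamma\ge K/(1+K)$, and Theorem~\ref{thm:main} applies. A nondecreasing hazard rate implies $\EE[X-t\mid X>t]\le\EE[X]$, so such laws qualify with $K=1$.
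\end{proof}

\section{Competitive Ratio Against the Central Prophet}\label{sec:central}

From now on, $\Dc$ is the family of all laws, so $\gamma$ depends only on the privacy notion.

\subsection{Tight Competitive Ratio}

The ex-ante benchmark is only a relaxation of the central prophet. In the worst case, however, a trusted prophet attains it.

\begin{theorem}\label{thm:central}
For every privacy notion,
\[
\inf_{I\text{ matroid}}\frac{\Wc(I)}{\Pc(I)}=\inf_{I\text{ single-item}}\frac{\Wc(I)}{\Pc(I)}=\frac1{1+\gamma}\ge\frac12.
\]
\end{theorem}

\begin{proof}[Proof sketch (full proof in Appendix~\ref{app:central})]
The lower bound follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:benchmarks}. For the upper bound, replace each value in Lemma~\ref{lem:light} by a constant plus a rare large prize. This does not help the gambler. The prophet uses a fixed lottery over the agents, and tilts it towards agent $i$ when $i$ is the only agent holding a prize. On neighboring inputs, the two lotteries are either equal or a post-processing of a point of $\Gamma$.
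\end{proof}

\subsection{The Ratio for Standard Privacy Notions}

\begin{theorem}\label{thm:explicit}
The constant $\gamma$ satisfies the following.
\begin{enumerate}
\item Under $\eps$-DP, $\gamma=\tanh(\eps/2)$. The ratio is $(1+e^{-\eps})/2$.
\item Under $(\eps,\delta)$-DP with $\delta\in(0,1]$, $\gamma=1$. The ratio is $1/2$.
\item Under $(\lambda,\eps)$-RDP with $\eps>0$, $\gamma\ge1/\lambda$. If $\eps\le1/(2\lambda^2)$, equality holds and the ratio is $\lambda/(\lambda+1)$.
\item Under $\rho$-zCDP with $\rho>0$, $\tanh\sqrt{\rho/2}\le\gamma\le10\sqrt\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch (full proof in Appendix~\ref{app:explicit})]
The lower bounds use a rare prize of mean one, whose surplus function tends to $H(1,w)$. We take one copy in parts 1 and 4, and many copies, through Lemma~\ref{lem:tail}, in parts 2 and 3. The upper bound in part 1 is an induction along the sequence. In parts 3 and 4, we show that the surplus of an optimal rule is a small fraction of its reward, and apply \eqref{eq:light}.
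\end{proof}

Part 1 strengthens the theorem of \citet{AMRP26} in two ways at no cost in the constant: the prophet may be trusted with the data, and the constraint may be any matroid. Parts 2 and 3 show that the ratio depends on the tail of the privacy loss, and not only on its typical size. Approximate and R\'enyi DP allow rare but very informative reports, and a prophet facing many agents can wait for one. The hard instances for these two notions use a number of agents that grows as $\delta$, respectively $\eps$, tends to zero.

\subsection{Simpler Policies under Pure Privacy}

The policy of Section~\ref{sec:policy} chooses its channels interactively. Under pure DP this is unnecessary.

\begin{proposition}\label{prop:static}
Under $\eps$-DP, on every matroid, there is a policy that fixes a one-bit channel for each agent before the first arrival and earns at least $\frac{1+e^{-\eps}}2\Ac(I)$ under any adaptive order.
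\end{proposition}

\begin{proof}[Proof sketch (full proof in Appendix~\ref{app:static})]
Each agent of $E_\ell$ uses an optimal rule at the static price $\kappa_\ell$. Within each block, the gambler greedily accepts agents who report $1$. She also accepts, whatever the report, any agent whose acceptance cannot block a later one. Two effects improve on the ratio $1/2$. Every agent with positive surplus reports $1$ with probability at least $1-p$, and has mean at least $e^{-\eps}\kappa_\ell$.
\end{proof}

\subsection{On Constraints Beyond Matroids}

The definitions of $\Wc$ and $\Pc$ apply to any downward-closed family of feasible sets. A \emph{minor} of such a constraint is obtained by deleting agents and by contracting a feasible set $J$. Contraction keeps the sets $S$ disjoint from $J$ for which $S\cup J$ is feasible.

\begin{proposition}\label{prop:converse}
Let $0<\eps<\infty$, and consider a class of downward-closed constraints that is closed under minors and relabeling. Under $\eps$-DP, the inequality $\Wc\ge\frac{1+e^{-\eps}}2\Pc$ holds for all instances in the class if and only if every member of the class is a matroid.
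\end{proposition}

\begin{proof}[Proof sketch (full proof in Appendix~\ref{app:converse})]
Every non-matroid has a three-element minor whose maximal feasible sets are $\{1,2\}$ and $\{3\}$. On this minor, a constant first value forces the gambler to commit before she hears from either of the two risky agents.
\end{proof}

\section{Conclusion and Future Work}

Theorem~\ref{thm:main} shows that restrictions on priors or on information improve the worst-case ex-ante ratio for matroids exactly as much as they improve it for one item. A sharp matroid inequality can therefore be obtained by analyzing a one-dimensional recursion. Theorems~\ref{thm:central} and~\ref{thm:explicit} apply this principle to privacy, and quantify what a platform gives up by being online and untrusted.

Some questions remain open. For restricted families without privacy, our guarantee holds against the classical prophet, but we prove its tightness only against the ex-ante benchmark. We do not know whether the worst-case ratios against the classical prophet also coincide for matroids and for a single item. For zCDP we determine only the order of $\gamma$. For approximate and R\'enyi DP, it would be useful to know the ratio as a function of $n$, especially when $\delta\ll1/n$. Finally, the general policy is interactive and uses the profile $\psi$, which is defined by an infimum. We have not studied the cost of computing $\psi$, or whether interaction can be avoided beyond pure DP.

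\appendix

\section{Missing proofs of Section~\ref{sec:exante}}

\subsection{Proof of Lemma~\ref{lem:prices}}\label{app:prices}

\begin{proof}
Let $g_i(\kappa)=G_i(\kappa)/\kappa$. This function is continuous and nonincreasing. By \eqref{eq:basic} and $\mu_i>0$, it tends to $\infty$ as $\kappa\to0$ and to $0$ as $\kappa\to\infty$.

Suppose that $F_{\ell-1}$ has been constructed and that $N=M/F_{\ell-1}$ is nonempty and loopless. Let $\kappa_\ell>0$ be the smallest $\kappa$ such that
\begin{equation}\label{eq:feasibleprice}
\sum_{i\in S}g_i(\kappa)\le\gamma\rk_N(S)\quad\text{for all }S.
\end{equation}
By continuity and minimality, some nonempty set is tight at $\kappa_\ell$. Let $E_\ell$ be a tight set that is maximal under inclusion. Then $N|E_\ell$ is a block of density $\gamma$.

Adding an element of the closure of $E_\ell$ preserves the rank and does not lower the mass. By \eqref{eq:feasibleprice} it preserves tightness, so $E_\ell$ is a flat and $N/E_\ell$ is loopless. Subtracting the equality for $E_\ell$ from the inequality for $E_\ell\cup S$ shows that $\kappa_\ell$ satisfies \eqref{eq:feasibleprice} in $N/E_\ell$. Hence $\kappa_{\ell+1}\le\kappa_\ell$.

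Now let $\varphi_i$ be rules such that $z=(\EE[\varphi_i(X_i)])_i\in P(M)$. For $i\in E_\ell$, we have $\EE[X_i\varphi_i(X_i)]\le G_i(\kappa_\ell)+\kappa_\ell z_i$. By tightness, the surplus terms add up to $\gamma\sum_\ell\kappa_\ell r_\ell$. With $\kappa_{m+1}=0$, the price terms add up to
\[
\sum_\ell\kappa_\ell\,z(E_\ell)=\sum_\ell(\kappa_\ell-\kappa_{\ell+1})\,z(F_\ell)\le\sum_\ell(\kappa_\ell-\kappa_{\ell+1})\rk_M(F_\ell)=\sum_\ell\kappa_\ell r_\ell.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:light}}\label{app:light}

\begin{proof}
Choose a sequence $c^0$ with $W(c^0)\le1$ and $U(c^0)\ge\gamma-\eta^2$. We first construct $c$ with $W(c)\le1-\eta$ and $U(c)\ge U(c^0)-\eta$.

If $W(c^0)\le1-\eta$, take $c=c^0$. Otherwise, let $j$ be the index of $c^0$ with $W_{j+1}\le1-\eta<W_j$. Delete the terms before $j$. This lowers $U$ by
\[
\sum_{i<j}G_i(1)\le\sum_{i<j}G_i(W_{i+1})=W_1-W_j\le1-W_j.
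\]
Let $w=W_{j+1}$. By continuity, there is $t\in[0,1)$ with $w+G_{tX_j}(w)=1-\eta$. Replace $X_j$ by $tX_j$, and call the resulting sequence $c$.

The function $v\mapsto G_j(v)-G_{tX_j}(v)$ is nonincreasing. This is clear for $t=0$. For $t>0$, the function is Lipschitz, and by \eqref{eq:basic} its derivative is $G_j'(v)-G_j'(v/t)$ almost everywhere, which is nonpositive by convexity. As $w\le1$, the replacement lowers $U$ by at most $G_j(w)-G_{tX_j}(w)=W_j-(1-\eta)$. The total loss is at most $\eta$, as required. In particular, $U(c)\ge\gamma-\eta^2-\eta\ge\gamma-2\eta$.

Now write $c=(X_1,\dots,X_n)$, let $\varphi_i$ attain $G_i(1)$, and put $R=\sum_i\EE[X_i\varphi_i(X_i)]$. The equality in \eqref{eq:light} is the definition of $U(c)$. Let $s=1/(1-\eta)$. Since $W(sc)\le1$,
\[
\gamma\ge U(sc)\ge\sum_i\EE[(sX_i-1)\varphi_i(X_i)]=U(c)+(s-1)R\ge\gamma-\eta^2-\eta+\frac{\eta}{1-\eta}R.
\]
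Hence $R\le(1+\eta)(1-\eta)\le1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

\begin{proof}
The function $g$ is nonincreasing and eventually positive, hence positive. Let $w_0=0$ and $w_{n+1}=w_n+g(w_n)$. Then $w_n\to\infty$ and $g(w_n)/w_n\to0$, so
\[
w_{n+1}^k-w_n^k\sim k\,w_n^{k-1}g(w_n)\longrightarrow kC.
\]
Therefore $w_n^k\sim kCn$, and $n\,g(w_n)/w_n\sim nC/w_n^k\to1/k$.

Fix $n$. Let $c$ consist of $n$ independent copies of some $X\in\Dc$, and let $v=W(c)$. The sequence $c/v$ has value $1$, so $\gamma\ge n\,G_X(v)/v$. Now let $G_X$ tend to $g$ pointwise. Surplus functions are $1$-Lipschitz, so $v\to w_n$ and $G_X(v)\to g(w_n)$. Hence $\gamma\ge n\,g(w_n)/w_n$. Let $n\to\infty$.
\end{proof}

\section{Missing proofs of Section~\ref{sec:central}}

\subsection{Proof of Theorem~\ref{thm:central}}\label{app:central}

\begin{proof}
Theorem~\ref{thm:main} and Lemma~\ref{lem:benchmarks} give the lower bound. It remains to construct single-item instances with $\Wc=1$ and $\Pc$ close to $1+\gamma$.

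Take the sequence $c$ of Lemma~\ref{lem:light}, and delete the terms with $G_i(1)=0$. This preserves $U(c)$ and \eqref{eq:light}, and does not increase $W(c)$. For the remaining terms $X_1,\dots,X_n$, let
\[
a_i=\EE[(X_i-1)^+]>0,\qquad b_i=\EE[(1-X_i)^+]\le1.
\]
Let $(\alpha_i,\beta_i)$ attain $H(a_i,b_i)$, with $\alpha_i\le\beta_i$. The corresponding threshold rule accepts with probability at least $\alpha_i$. So $\sum_i\alpha_i\le1$ by \eqref{eq:light}.

\emph{The instance.} Let $B_1,\dots,B_n$ be independent $\Ber(\theta)$ variables, and put
\[
X_0'=1,\qquad X_i'=1-b_i+a_iB_i/\theta\quad(i\in[n]).
\]
The agents arrive in the order $0,1,\dots,n$. For small $\theta$, we have $X_i'>1$ if and only if $B_i=1$.

\emph{The gambler.} The values $X_i'$ and $X_i$ have the same mean, and $X_i'\ge1-b_i=\EE[\min(X_i,1)]$. For $w\le1$, Jensen's inequality gives
\[
\EE[(w-X_i')^+]\le\big(w-\EE[\min(X_i,1)]\big)^+\le\EE[(w-X_i)^+].
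\]
By \eqref{eq:lowertail}, $G_{X_i'}\le G_{X_i}$ on $[0,1]$. Since $w+G_X(w)$ is nondecreasing in $w$, backward induction gives $W(X_1',\dots,X_n')\le W(c)\le1$. Hence $\Wc=1$.

\emph{The prophet.} Let $P_0$ select agent $i\in[n]$ with probability $\alpha_i$, and agent $0$ with the remaining probability. For $i\in[n]$, let $K_i$ be the kernel that maps the bit $1$ to agent $i$, and maps the bit $0$ to a sample from $P_0$ conditioned on not selecting $i$. If $\alpha_i=1$, the latter is chosen arbitrarily. Then $P_0=K_i\Ber(\alpha_i)$. Define $P_i=K_i\Ber(\beta_i)$, so that $P_0\approx P_i$ by (P2).

On input $x$, let $J(x)=\{i\in[n]:x_i>1\}$. The prophet samples from $P_i$ if $J(x)=\{i\}$, and from $P_0$ otherwise. For neighboring inputs, the sets $J$ are either equal or have sizes that differ by one. So the two output laws are either equal, or are $P_0$ and some $P_i$. The map is therefore centrally private.

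Counting only the events on which at most one $B_i$ equals $1$, we get
\[
\Pc\ge(1-\theta)^n\Big(1-\sum_i\alpha_ib_i\Big)+(1-\theta)^{n-1}\sum_i\beta_ia_i.
\]
As $\theta\to0$, the right side tends to $1+U(c)\ge1+\gamma-2\eta$. Let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{app:explicit}

Let $L_\theta$ equal $1/\theta$ with probability $\theta$, and $0$ otherwise. By \eqref{eq:lowertail}, for each $w\ge0$,
\begin{equation}\label{eq:prize}
G_{L_\theta}(w)\le H(1,w)\qquad\text{and}\qquad\lim_{\theta\to0}G_{L_\theta}(w)=H(1,w).
\end{equation}
The one-term sequence $(L_\theta)$ has value $1$, so $\gamma\ge H(1,1)$. Also, Lemma~\ref{lem:tail} may be applied to $g(w)=H(1,w)$.

\begin{proof}[Proof of part 1]
The part of $\Gamma$ with $\alpha\le\beta$ is the triangle with vertices $(0,0)$, $(1,1)$ and $(1-p,p)$. Hence
\begin{equation}\label{eq:pureH}
H(a,b)=\max\{0,\ a-b,\ pa-(1-p)b\},
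\end{equation}
and $\gamma\ge H(1,1)=2p-1=\tanh(\eps/2)$. For the reverse inequality, we show by induction on the length of $c$ that
\begin{equation}\label{eq:invariant}
U(c)\le\big(pW(c)-(1-p)\big)^+\qquad\text{whenever }W(c)\le1.
\end{equation}
This holds for the empty sequence. Put a value $X$ of mean $\mu$ in front of a sequence of value $w$, and suppose that the new value $w'=w+G_X(w)$ is at most $1$. Let $x=G_X(1)$. If $x=0$, the bound is preserved because $w'\ge w$.

Suppose that $x>0$. Since $\mu\le w'\le1$, we have $\EE[(X-1)^+]\le\EE[(1-X)^+]$. So the maximum in \eqref{eq:pureH} is attained at $(1-p,p)$, and the optimal rule $\varphi$ at price $1$ takes values in $[1-p,p]$. This has two consequences. First,
\[
x=\EE[X\varphi(X)]-\EE[\varphi(X)]\le p\mu-(1-p)\le pw'-(1-p).
\]
Second, using the same rule at price $w$ gives
\[
w'-w=G_X(w)\ge x+(1-p)(1-w)\ge x+(1-p)(w'-w),
\]
that is, $x\le p(w'-w)$. If $pw\le1-p$, the old sequence has $U=0$, and the first consequence gives \eqref{eq:invariant}. Otherwise, the second one does. Hence $\gamma=2p-1$, and $1/(1+\gamma)=1/(2p)=(1+e^{-\eps})/2$.
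\end{proof}

\begin{proof}[Proof of part 2]
We have $(0,\delta)\in\Gamma$, and $\beta\le e^\eps\alpha+\delta$ on $\Gamma$. So $H(1,w)=\delta$ for $w\ge e^\eps$. Lemma~\ref{lem:tail} with $k=1$ gives $\gamma\ge1$, and $\gamma\le1$ always holds.
\end{proof}

For parts 3 and 4, take $0<\alpha<\beta<1$ and define
\[
u=\frac\beta\alpha>1,\qquad v=\frac{1-\beta}{1-\alpha}<1,\qquad F_\lambda(\alpha,\beta)=\alpha u^\lambda+(1-\alpha)v^\lambda.
\]
Thus $F_\lambda(\alpha,\beta)=\exp\big((\lambda-1)D_\lambda(\Ber(\beta)\|\Ber(\alpha))\big)$. We need three facts.

\begin{lemma}\label{lem:renyi}
Let $0<\alpha<\beta\le1/2$ and $\lambda>1$.
\begin{enumerate}
\item[(a)] $D_\lambda(\Ber(\alpha)\|\Ber(\beta))\le D_\lambda(\Ber(\beta)\|\Ber(\alpha))$.
\item[(b)] If $1/\lambda\le\zeta<1$, then $F_\lambda(t\alpha,t^{1-\zeta}\beta)$ is nonincreasing in $t$ as long as $t\alpha<t^{1-\zeta}\beta<1$.
\item[(c)] Let $0<\rho<1/100$ and $k=1/\sqrt\rho$. Suppose that $F_k(\alpha,\beta)\le e^{k(k-1)\rho}$ and $\ln u\ge10\sqrt\rho$. If $\lambda\le k/10$, then $F_\lambda(\alpha,\beta)\le e^{\lambda(\lambda-1)\rho}$.
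\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h(y)=\sinh((\lambda-\frac12)y)/\sinh(y/2)$. This function is increasing on $(0,\infty)$, because $y\coth y$ is increasing and $\lambda>1$. A direct computation gives
\[
F_\lambda(\alpha,\beta)-F_\lambda(\beta,\alpha)=(\beta-\alpha)\big(h(\ln u)-h(\ln(1/v))\big),
\]
where $F_\lambda(\beta,\alpha)$ is defined by the same formula with the arguments exchanged. We have $u\ge1/v$ because $\beta(1-\beta)\ge\alpha(1-\alpha)$. So the difference is nonnegative.

(b) At any point $(\alpha,\beta)$ of the curve, the derivative with respect to $\ln t$ is
\[
(1-\zeta)\lambda\,\beta\,(u^{\lambda-1}-v^{\lambda-1})-(\lambda-1)\,\alpha\,(u^\lambda-v^\lambda).
\]
Since $\alpha u=\beta\ge\alpha v$, we have $\alpha(u^\lambda-v^\lambda)\ge\beta(u^{\lambda-1}-v^{\lambda-1})$. The derivative is therefore at most $(1-\zeta\lambda)\beta(u^{\lambda-1}-v^{\lambda-1})\le0$.

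(c) We have $\alpha(u-1)=(1-\alpha)(1-v)$. Taylor's formula then gives
\[
m(\lambda):=\frac{F_\lambda(\alpha,\beta)-1}{\lambda(\lambda-1)}=\alpha\int_1^uy^{\lambda-2}(u-y)\,dy+(1-\alpha)\int_v^1y^{\lambda-2}(y-v)\,dy.
\]
The first term is at most $\alpha u^{\lambda-1}(u-1)^2/2$. In the second term, $y^{\lambda-2}(y-v)\le1-v/y\le1-v$. So that term is at most $(1-\alpha)(1-v)^2\le\alpha(u-1)^2$, where we used $\alpha\le1/2$. Thus
\[
m(\lambda)\le\tfrac32\,\alpha\,u^{\lambda-1}(u-1)^2.
\]
For the order $k>10$, restrict the first integral to $y\ge(1+u)/2\ge\sqrt u$. This gives
\[
m(k)\ge\tfrac18\,\alpha\,u^{k/2-1}(u-1)^2.
\]
On the other hand, $k(k-1)\rho\le1$, and $e^y-1\le2y$ on $[0,1]$. So the hypothesis gives $m(k)\le2\rho$. Combining these bounds,
\[
m(\lambda)\le24\rho\,u^{\lambda-k/2}\le24\rho\,u^{-2k/5}\le24e^{-4}\rho\le\rho.
\]
Hence $F_\lambda(\alpha,\beta)\le1+\lambda(\lambda-1)\rho\le e^{\lambda(\lambda-1)\rho}$.
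\end{proof}

\begin{proof}[Proof of the lower bounds in parts 3 and 4]
For RDP, let $A=e^{(\lambda-1)\eps}-1>0$. For any $A'>0$, elementary calculus gives
\begin{equation}\label{eq:relaxed}
\max\{\beta-\alpha w:\ \alpha,\beta\ge0,\ \beta^\lambda\le A'\alpha^{\lambda-1}\}=A'\,\frac{(\lambda-1)^{\lambda-1}}{\lambda^\lambda}\,w^{1-\lambda}.
\end{equation}
The maximizer has $\alpha<\beta$ for $w\ge1$, and tends to $(0,0)$ as $w\to\infty$. As $(\alpha,\beta)\to(0,0)$, we have $F_\lambda(\alpha,\beta)=\beta^\lambda\alpha^{1-\lambda}+1+o(1)$. If $A'<A$, then for large $w$ the maximizer satisfies $F_\lambda\le A+1$, and so lies in $\Gamma$ by Lemma~\ref{lem:renyi}(a).

Conversely, a maximizer for $H(1,w)$ has $\alpha\le1/w$ and $\beta^\lambda\le(A+1)\alpha^{\lambda-1}$. So it also tends to $(0,0)$, and it satisfies $\beta^\lambda\le(A+o(1))\alpha^{\lambda-1}$. Hence $H(1,w)$ is asymptotic to \eqref{eq:relaxed} with $A'=A$. Lemma~\ref{lem:tail} gives $\gamma\ge1/\lambda$.

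For zCDP, we use that $\eps$-DP implies $(\eps^2/2)$-zCDP \citep[Proposition~1.4]{BS16}. With $\eps=\sqrt{2\rho}$, the point $(1-p,p)$ lies in $\Gamma$. So $\gamma\ge H(1,1)\ge\tanh\sqrt{\rho/2}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in parts 3 and 4]
Let $\zeta=1/\lambda$ for RDP, and let $\zeta=10\sqrt\rho$ for zCDP. We may assume $\zeta<1$, since $\gamma\le1$. We claim that whenever $0\le a\le b$ and $(\alpha,\beta)$ attains $H(a,b)$,
\begin{equation}\label{eq:elastic}
\beta a-\alpha b\le\zeta\,\beta a.
\end{equation}

The claim implies $\gamma\le\zeta$. To see this, take the sequence of Lemma~\ref{lem:light}, with $a_i=\EE[(X_i-1)^+]$, $b_i=\EE[(1-X_i)^+]$, and threshold rules $\varphi_i$ with parameters $(\alpha_i,\beta_i)$. We have $a_i\le b_i$ because $\mu_i\le1$. We also have $\beta_ia_i\le\EE[X_i\varphi_i(X_i)]$. So \eqref{eq:elastic} and \eqref{eq:light} give $U(c)\le\zeta\sum_i\beta_ia_i\le\zeta$.

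We now prove the claim. If $\alpha\ge(1-\zeta)\beta$, it follows from $a\le b$. Suppose instead that $\alpha<(1-\zeta)\beta$. Then $\alpha>0$, because the divergence is finite. Also $\ln u\ge1-1/u>\zeta$ and $\beta<(\beta-\alpha)/\zeta$.

R\'enyi divergence is nondecreasing in its order. So the Kullback--Leibler divergence of the pair is at most $\eps$ for RDP, and at most $\rho$ for zCDP. By Pinsker's inequality, $\beta-\alpha$ is at most $\sqrt{\eps/2}\le\zeta/2$ in the first case, and at most $\sqrt{\rho/2}\le\zeta/2$ in the second. Hence $\beta<1/2$.

Consider the point $(t\alpha,t^{1-\zeta}\beta)$ for $t>1$ close enough to $1$ that the strict inequalities $\ln u>\zeta$ and $\beta<1/2$ persist. By Lemma~\ref{lem:renyi}(b), it satisfies the constraints on $F$ for all orders that are at least $1/\zeta$. For RDP, this covers the only order. For zCDP, it covers the order $k=1/\sqrt\rho$, and Lemma~\ref{lem:renyi}(c) then covers all orders below $1/\zeta=k/10$. The constraints in the reverse direction follow from Lemma~\ref{lem:renyi}(a).

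So the point lies in $\Gamma$. By optimality of $(\alpha,\beta)$, the derivative of $t^{1-\zeta}\beta a-t\alpha b$ at $t=1$ is nonpositive. This says $(1-\zeta)\beta a\le\alpha b$, which is \eqref{eq:elastic}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:static}}\label{app:static}

\begin{proof}
For $\eps=0$ we have $\gamma=0$, and the policy of Proposition~\ref{prop:lower} uses no reports. Let $\eps>0$ and $\tau=e^{-\eps}$, so that $1/p=1+\tau$ and $\gamma=2p-1=p(1-\tau)$.

We treat the blocks of Lemma~\ref{lem:prices} separately. It suffices to select in each block an independent set of expected value at least $\kappa r$, where $\kappa$ is its price and $r$ is its rank. By scaling, assume $\kappa=1$, so that $x_i=G_i(1)$. Reject all agents with $x_i=0$, and delete them from the block. By \eqref{eq:block}, what remains is still a block $N$ of rank $r$ and density $\gamma$. Let $E$ be its ground set.

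\emph{The channels.} By \eqref{eq:pureH}, each $i\in E$ has an optimal rule $\varphi_i$ at price $1$ that is either the constant $1$ or the threshold rule with parameters $(1-p,p)$. Agent $i$ reports $Z_i\sim\Ber(\varphi_i(X_i))$. In both cases,
\begin{equation}\label{eq:twofacts}
\PP(Z_i=0)\le p\qquad\text{and}\qquad\mu_i\ge x_i/p+\tau.
\end{equation}
The first inequality is clear. For the threshold rule, the second follows from $x_i\le p\mu_i-(1-p)$. For the constant rule, $\mu_i=1+x_i$, and the second inequality reduces to $\tau x_i\le1-\tau$. This holds because $x_i\le\gamma\le1-\tau$.

\emph{The policy.} Maintain two sets $A$ and $B$ of accepted agents, both initially empty. When $i$ arrives, let $R$ be the set of agents of $E$ still to come after $i$.
\begin{itemize}
\item If $i\notin\cl_N(A\cup R)$, add $i$ to $B$, ignoring its report.
\item Otherwise, if $i\notin\cl_N(A)$, call $i$ \emph{consulted}, and add it to $A$ if $Z_i=1$.
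\item In all other cases, reject $i$.
\end{itemize}

\emph{Feasibility.} From now on, $A$ and $B$ denote the final sets. We claim that $A\cup B$ is a basis of $N$. The set $A$ is independent by construction. So a circuit in $A\cup B$ would contain an agent of $B$, and we let $i$ be the earliest one. Every other member of the circuit was either in $A$ or still to come when $i$ arrived. This contradicts the test that placed $i$ in $B$. Next, every agent outside $B$ is spanned by $A$ and the later agents. By backward induction on the arrival time, $A\cup B$ spans $E$. This proves the claim. In particular, $|B|=r-|A|$ and $B\cap\cl_N(A)=\emptyset$.

\emph{The reward.} Whether $i$ is consulted, and whether it joins $B$, are both decided independently of $(X_i,Z_i)$. Since $\EE[X_i\varphi_i(X_i)]=\PP(Z_i=1)+x_i$, the expected reward equals
\[
\EE|A|+\sum_{i\in E}x_i\,\PP(i\text{ is consulted})+\EE[\mu(B)].
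\]
An agent outside $B\cup\cl_N(A)$ must have been consulted and must have reported $0$. By \eqref{eq:twofacts},
\[
\PP\big(i\notin B\cup\cl_N(A)\big)\le p\,\PP(i\text{ is consulted}).
\]
Using also the second part of \eqref{eq:twofacts}, the expected reward is at least
\[
\EE\Big[|A|+\tau|B|+\frac1p\,x\big(E\setminus\cl_N(A)\big)\Big].
\]
By \eqref{eq:block}, $x(E\setminus\cl_N(A))\ge\gamma(r-|A|)$. Since $\tau+\gamma/p=1$, the quantity inside the expectation is at least $r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:converse}}\label{app:converse}

\begin{proof}
For matroids, the inequality follows from Theorems~\ref{thm:central} and~\ref{thm:explicit}.

A nonempty downward-closed family that is not a matroid contains sets $J$ and $J'$ with $|J\setminus J'|=1$ and $|J'\setminus J|=2$, such that no element of $J'\setminus J$ can be added to $J$ \citep[Theorem~39.1]{Sch03}. Contract $J\cap J'$ and delete everything outside $J\cup J'$. After relabeling, we obtain the constraint on $\{1,2,3\}$ whose maximal feasible sets are $\{1,2\}$ and $\{3\}$.

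Let $\tau=e^{-\eps}$. Take $X_1=1/\tau-1$, $X_2=L_\theta$ and $X_3=L_\theta'/\tau$, where $L_\theta'$ is an independent copy of $L_\theta$. If the gambler accepts agent $1$, she earns at most $X_1+\EE[X_2]=1/\tau$ in expectation. If she rejects agent $1$, she faces the single-item instance $(X_2,X_3)$. Its value is $1/\tau+G_2(1/\tau)$, and $G_2(1/\tau)\le H(1,e^\eps)=0$ by \eqref{eq:prize} and \eqref{eq:pureH}. Hence $\Wc\le1/\tau$.

The prophet outputs either $\{3\}$ or $\{1,2\}$. On input $x$, it outputs $\{3\}$ with probability
\[
\begin{cases}
p&\text{if }x_3>0=x_2,\\
\tau(1-p)&\text{if }x_2>0=x_3,\\
1-p&\text{otherwise.}
\end{cases}
\]
On neighboring inputs, these probabilities are either equal or form, up to order, one of the pairs $(1-p,p)$ and $(\tau(1-p),1-p)=\tau\cdot(1-p,p)$. Both pairs lie in $\Gamma$, so the map is $\eps$-DP. As $\theta\to0$, its value tends to
\[
p\Big(\frac1\tau-1\Big)+\big(1-\tau(1-p)\big)+\frac p\tau=\frac{2p+\tau(1-\tau)(1-p)}\tau>\frac{2p}\tau.
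\]
For small $\theta$, we conclude that $\Wc/\Pc<1/(2p)=(1+e^{-\eps})/2$.
\end{proof}

\end{document}
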